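\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{crl}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\def\R{{\mathbb R}}
\def\G{{\mathcal G}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{int}

\title{Coverings and Projection from Virtual Knots to Classical Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Manturov's projection theorem says that deleting suitable chords of
Gauss diagrams gives a map from virtual knots to classical knots which
fixes classical diagrams and is onto even when restricted to
non-classical knots. We give a short proof by lifting isotopies to
covering surfaces. It needs no three-manifold topology and no parity
projections. Kuperberg's theorem, on which the earlier proofs depend,
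is not assumed; for knots, it comes out of the same argument.
\end{abstract}

\section{Introduction. Basic Notions}

A virtual knot \cite{Ka} is a knot in a thickened surface, where the
surface may gain or lose handles away from the knot. Classical knots
are those which can be placed in the thickened sphere. Manturov
\cite{Ma} showed that every virtual diagram contains a classical one
whose knot type is an invariant of the virtual knot. This extends all
invariants of classical knots to virtual knots, and shows that virtual
crossings do not help to lower the crossing number of a classical knot.

The proof in \cite{Ma} has three ingredients. The first is Kuperberg's
theorem \cite{Kup} on the uniqueness of the minimal genus
representative, which is proved by cutting and pasting annuli, discs
and spheres in the knot complement. The second is a homological parity,
applied repeatedly to bring a diagram to the minimal genus. The third
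is Nikonov's projection for knots in a fixed surface (see also
\cite{Ni}), whose invariance is checked move by move. Boden and
Rushworth \cite{BR} extended the second step to links, again starting
from Kuperberg's theorem.

In the present paper the first two ingredients are replaced by one
observation. \emph{Take a diagram with the fewest crossings in an
isotopy class on a surface. Then it can be reached by isotopy inside
the underlying surface of any other diagram of this class}
(Lemma~\ref{lmmin}). This allows one to shorten any chain of isotopies
between equivalent diagrams (Lemma~\ref{lmchain}). The third ingredient
becomes a lift to a planar covering.

Several of the ideas have appeared before. Parity projections were
interpreted as lifts to coverings in \cite{BCG,BR}, following Turaev
\cite{Tu}. Closest to our argument is the work of Chernov and Sadykov
\cite{CS} on the Legendrian analogue of Kuperberg's theorem. They lift
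an isotopy to the covering associated with the complement of a curve
and push it back into the surface, and we use this device too. They
then put the destabilizing curves in geodesic position, perform surgery
on them, and argue by induction on the genus. Choosing a diagram with
the fewest crossings makes all three steps unnecessary; to our
knowledge, this is the new point. The shortening of chains is the usual
confluence argument of rewriting theory \cite{Ne}. The map we obtain is
the map $f$ of Manturov and Nikonov.

The rest of this section fixes the notation and lists the standard
facts we use. Section~2 states the main theorem and deduces it from two
key theorems, which are proved in Section~3. Section~4 compares the
resulting map with the original one.

Knots are oriented. Surfaces are connected, oriented and, except for
subsurfaces, have no boundary; they need not be compact. Coverings,
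embeddings and diffeomorphisms of surfaces are smooth and preserve
orientation.

\subsection{Gauss diagrams}

We identify a virtual knot diagram, taken up to detour moves, with its
Gauss diagram: an oriented circle with one signed arrow ({\em chord})
for each classical crossing \cite{GPV}. We write $K\sim L$ if $K$ and
$L$ are {\em equivalent}, that is, related by Reidemeister moves. We
write $L\le K$, and call $L$ a {\em subdiagram} of $K$, if $L$ is
obtained from $K$ by deleting a possibly empty set of chords. A diagram
is {\em classical} if it can be drawn in the plane without virtual
crossings. A virtual knot is {\em classical} if it has such a diagram.

\begin{dfn}
A diagram is {\em irreducible} if it is not equivalent to any of its
proper subdiagrams.
\end{dfn}

Every diagram $K$ has an irreducible subdiagram equivalent to it: among
the subdiagrams equivalent to $K$, take one with the fewest chords.

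To exhibit non-classical knots we use the {\em odd writhe} \cite{Ka2}.
A chord is {\em odd} if it is linked with an odd number of chords, and
the odd writhe is the sum of the signs of the odd chords. It is
invariant under Reidemeister moves. A classical diagram has no odd
chords, so the odd writhe of a classical knot is zero.

\subsection{Band presentation}

A {\em drawing} on a surface $S$ is a smooth embedding
$D\colon S^1\to S\times\R$ with generic projection to $S$. It has a
Gauss diagram $\G(D)$, and we call it a drawing {\em of} $\G(D)$.
Drawings are {\em isotopic} if they are isotopic in $S\times\R$. The
link with virtual knots is as follows \cite{Ka,KK}.

\begin{itemize}
\item[(A)] Isotopic drawings have equivalent Gauss diagrams.
Conversely, two diagrams which differ by one Reidemeister move have
isotopic drawings on some closed surface.
\end{itemize}

The first claim is Reidemeister's theorem. For the second, add a handle
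to the sphere at every virtual crossing.

Let $N$ be a closed regular neighbourhood of the projection of $D$.
The surface $N$ and the knot diagram on it depend only on $K=\G(D)$.
Capping the circles of $\partial N$ with discs gives the {\em
underlying surface} $S(K)$, with its {\em standard drawing} $D_K$. Let
$g(K)$ be the genus of $S(K)$; thus $K$ is classical if and only if
$g(K)=0$. We say that $K$ has {\em minimal genus} if $g(K)\le g(L)$ for
all $L\sim K$.

\begin{itemize}
\item[(B)] If $D$ is a drawing of $K$ on a closed surface $S$ of genus
$g$, then $g(K)\le g$. If $g(K)=g$, then $(S,D)$ is a copy of
$(S(K),D_K)$.
\end{itemize}

Indeed, a component of $S\setminus\Int N$ with $b\ge1$ boundary circles
has Euler characteristic at most $b$, with equality only for a disc.

\subsection{Coverings}

Let $T\to S$ be a covering, and suppose that a drawing $D$ on $S$ lifts
to a closed curve $\tilde D$ in $T\times\R$.

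\begin{itemize}
\item[(C)] The curve $\tilde D$ is a drawing, and
$\G(\tilde D)\le\G(D)$. Every isotopy from $D$ to a drawing $E$ lifts
to an isotopy from $\tilde D$ to a closed lift $\tilde E$ of $E$.
\end{itemize}

Indeed, each crossing of $\tilde D$ lies over a crossing of $D$ with
the same sign and the same overpassing branch. The isotopy lifts as a
homotopy, and a lift of an embedding is an embedding.

Finally, we need three classical facts about surfaces
\cite[Chapter~I]{AS}, \cite{Ep}.

\begin{itemize}
\item[(D)] A surface with $H_1=0$ is a sphere or a plane. A surface
with cyclic fundamental group is a sphere, a plane or an open annulus.
A null-homotopic simple closed curve on a surface bounds a disc.
\end{itemize}

\section{Statements of Main Results}

Our goal is the following theorem \cite[Theorem~4]{Ma}.

\begin{thm}[Manturov]\label{mainthm}
To every virtual knot diagram $K$ one can assign a classical diagram
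$\bar K$ so that:
\begin{enumerate}
\item $\bar K\le K$;
\item $\bar K=K$ if and only if $K$ is classical;
\item if $K_1\sim K_2$, then $\bar K_1\sim\bar K_2$;
\item every classical knot is represented by $\bar K$ for some diagram
$K$ of a non-classical virtual knot.
\end{enumerate}
\end{thm}

It follows from two key theorems. The first contains the genus
reduction of \cite{Ma} and Kuperberg's theorem for knots. The second is
a form of Nikonov's lemma.

\begin{thm}\label{thgenus}
{\rm(a)} Every irreducible diagram has minimal genus.

{\rm(b)} If $K\sim L$ and both diagrams have minimal genus, then some
diffeomorphism $S(K)\to S(L)$ takes $D_K$ to a drawing isotopic to
$D_L$.
\end{thm}

\begin{thm}\label{thpr}
To every drawing $D$ on a closed surface $S$ one can assign a classical
diagram $\pr(D)\le\G(D)$, unchanged by diffeomorphisms of surfaces, so
that:

{\rm(a)} if $D$ and $E$ are isotopic, then $\pr(D)\sim\pr(E)$;

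{\rm(b)} if an arc of $D$ projects into a disc in $S$, then all
self-crossings of this arc survive in $\pr(D)$;

{\rm(c)} if $S$ is a sphere, then $\pr(D)=\G(D)$.
\end{thm}

\begin{proof}[Proof of the Main Theorem (Theorem~\ref{mainthm})]
If $K$ has minimal genus, put $K^\circ=K$. Otherwise choose an
irreducible $K^\circ\le K$ equivalent to $K$; it has minimal genus by
Theorem~\ref{thgenus}(a). Define
\[
\bar K=\pr(D_{K^\circ}).
\]
Then $\bar K$ is classical and $\bar K\le K^\circ\le K$. This gives 1)
and the ``only if'' part of 2). The ``if'' part is
Theorem~\ref{thpr}(c). Statement 3) follows from
Theorems~\ref{thgenus}(b) and~\ref{thpr}(a).

For 4) we tie in a local knot, as in \cite{Ma}. Let $L$ be a classical
diagram, and let $V$ be the virtual trefoil, consisting of two linked
positive chords $a,b$. The graph of $V$ has two vertices and four
edges, so $\chi(S(V))\ge-1$ and $g(V)\le1$. Insert $L$ into an edge of
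$D_V$, inside a small disc of $S(V)$. We get a drawing $D$ of a diagram
$K$ whose only odd chords are $a$ and $b$. The odd writhe of $K$ is
$2$, so no diagram equivalent to $K$ is classical. By (B), it follows
that $g(K)=1$, that $K$ has minimal genus, and that $D=D_K$. Hence
$\bar K=\pr(D)$, and $\bar K$ keeps all chords of $L$ by
Theorem~\ref{thpr}(b). Since $\bar K$ has no odd chords, it keeps at
most one of $a,b$. If one is kept, a first Reidemeister move removes
it. Thus $\bar K\sim L$.
\end{proof}

The applications due to Manturov \cite{Ma} and Chernov \cite{Ch} follow
at once.

\begin{crl}
A diagram with the least number of classical crossings in its
equivalence class has minimal genus. The bridge number of a virtual
knot is attained on a minimal genus diagram. For a classical knot, the
diagrams in question are classical.
\end{crl}

\begin{proof}
A diagram with the least number of crossings is irreducible. The number
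of bridges is the number of maximal runs of arrowtails on the circle of
the Gauss diagram, so it does not grow on passing from $K$ to $K^\circ$.
\end{proof}

\section{Proofs of Key Theorems}

\subsection{The Proof of Theorem~\ref{thgenus}}

\begin{dfn}
We write $K\to L$ if $L$ has a drawing on $S(K)$ which is isotopic to
$D_K$.
\end{dfn}

The first lemma provides a covering which embeds both in the given
surface and in the underlying surface.

\begin{lm}\label{lmcover}
Let $D$ be a drawing of $K$ on a closed surface $S$, and let $N$ be a
closed regular neighbourhood of its projection. Let $T\to S$ be the
covering corresponding to the image of $\pi_1(N)$ in $\pi_1(S)$.
Identify $N$ with its lift through the base point of $T$. Then the
inclusions $N\subset S$ and $N\subset S(K)$ extend to embeddings
\[
i\colon T\hookrightarrow S,\qquad j\colon T\hookrightarrow S(K).
\]
\end{lm}

\begin{proof}
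The map $\pi_1(N)\to\pi_1(T)$ is onto, so $H_1(T,N)=0$. By excision,
$H_1(X,\partial X)=0$ for each component $X$ of $T\setminus\Int N$.
Hence $\partial X$ is a single circle $c$ of $\partial N$, and capping
it gives a surface with $H_1=0$. By (D), $X$ is a disc or a half-open
annulus. In either case $X$ embeds in the disc of $S(K)$ which caps
$c$. This defines $j$.

To define $i$, send each half-open annulus $X$ to a thin collar of $c$
in $S\setminus\Int N$. If $X$ is a disc, then $c$ is null-homotopic in
$S$ and bounds a disc $\Delta\subset S$. We may assume that $\Delta$
lies on the side of $c$ opposite to $N$. Indeed, if $\Delta\supset N$,
then the lift of $\Delta$ containing $N$ forms a sphere together with
$X$; so $T$ and $S$ are spheres, and $c$ bounds discs on both sides.
Thus $\Delta$ is a component of $S\setminus\Int N$ whose only boundary
circle is $c$, and we send $X$ onto $\Delta$. The images of different
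components $X$ are disjoint.
\end{proof}

\begin{lm}\label{lmmin}
Let $D$ and $E$ be isotopic drawings of $K$ and $L$ on a closed surface
$S$. Suppose that no proper subdiagram of $L$ has a drawing on $S$
isotopic to $E$. Then $K\to L$.
\end{lm}

\begin{proof}
Take $T,i,j$ from Lemma~\ref{lmcover}. Since $D$ lies over $N$, it has
a closed lift $\tilde D$ with $i(\tilde D)=D$ and $j(\tilde D)=D_K$.
By (C), $\tilde D$ is isotopic to a lift $\tilde E$ of $E$, and
$L'=\G(\tilde E)\le L$. Now $i(\tilde E)$ is a drawing of $L'$ on $S$
isotopic to $D$, hence to $E$. By assumption, $L'=L$. Therefore
$j(\tilde E)$ is a drawing of $L$ on $S(K)$ isotopic to $D_K$.
\end{proof}

\begin{lm}\label{lmchain}
If $M$ is irreducible and $K\sim M$, then there is a sequence of arrows
$K\to\dots\to M$.
\end{lm}

\begin{proof}
Call $K_0,\dots,K_n$ a {\em chain of length} $n\ge1$ if, for each
$r=1,\dots,n$, the diagrams $K_{r-1}$ and $K_r$ have isotopic drawings
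on some closed surface $S_r$. By (A), there is a chain with $K_0=K$ and
$K_n=M$. We use induction on $n$.

For $r<n$, consider the isotopy class on $S_r$ containing the given
drawings of $K_{r-1}$ and $K_r$, and choose in it a drawing $E_r$ with
the fewest crossings. Let $E_n$ be the given drawing of $M$ on $S_n$.
Put $L_r=\G(E_r)$. Each $E_r$ satisfies the assumption on $E$ in
Lemma~\ref{lmmin}; for $r=n$ this follows from (A) and the
irreducibility of $M$. Hence
\[
K_0\to L_1\leftarrow K_1\to L_2\leftarrow\dots\leftarrow
K_{n-1}\to L_n=M.
\]
If $n=1$, we are done. Otherwise, for $1\le r<n$, the diagrams $L_r$
and $L_{r+1}$ have drawings on $S(K_r)$ which are isotopic to
$D_{K_r}$, and so to each other. Thus $L_1,\dots,L_n$ is a chain of
length $n-1$ ending at $M$. By induction,
$K\to L_1\to\dots\to M$.
\end{proof}

We can now prove Theorem~\ref{thgenus}. By (B), an arrow $P\to Q$
implies $g(Q)\le g(P)$. In the case of equality, the pairs $(S(P),D_P)$
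and $(S(Q),D_Q)$ agree up to diffeomorphism and isotopy.

If $M$ is irreducible, Lemma~\ref{lmchain} therefore gives
$g(M)\le g(K)$ for every $K\sim M$. This is (a).

For (b), take an irreducible $M$ equivalent to $K$ and $L$. Since $K$
and $L$ have minimal genus, the genus is constant along the sequences
$K\to\dots\to M$ and $L\to\dots\to M$. So both $(S(K),D_K)$ and
$(S(L),D_L)$ agree with $(S(M),D_M)$ up to diffeomorphism and isotopy.
\qed

\subsection{The Proof of Theorem~\ref{thpr}}

Let $T\to S$ be the covering corresponding to the cyclic subgroup of
$\pi_1(S)$ generated by the loop $D$. Then $D$ has a closed lift
$\tilde D$ which generates $\pi_1(T)$, and this property determines the
pair $(T,\tilde D)$ up to isomorphism. Put
\[
\pr(D)=\G(\tilde D).
\]
This is unchanged by diffeomorphisms, and $\pr(D)\le\G(D)$ by (C). By
(D), the surface $T$ embeds in the sphere, so $\pr(D)$ is classical.

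An isotopy from $D$ to $E$ lifts to an isotopy from $\tilde D$ to some
$\tilde E$. Being freely homotopic to $\tilde D$, the curve $\tilde E$
also generates $\pi_1(T)$. Hence
$\pr(E)=\G(\tilde E)\sim\G(\tilde D)=\pr(D)$, which is (a). An arc over
a disc lifts to an arc over a single homeomorphic copy of this disc,
which gives (b). If $S$ is a sphere, then $T=S$, which gives (c).
\qed

\section{The Map on Knots and the Map on Diagrams}

A crossing $v$ survives in $\pr(D)$ exactly when a half of $D$ at $v$
lifts to a closed loop on $\tilde D$. This means that the half is a
power of the whole knot in $\pi_1(S,v)$, which is Nikonov's rule. So on
knot types our projection is the map $f$ of \cite{Ma}.

The isotopy from $\tilde D$ to $\tilde E$ takes place in
$T\times\R\subset S^2\times\R$. Hence the diagrams $\bar K_1$ and
$\bar K_2$ in Theorem~\ref{mainthm} are isotopic as classical knots,
and not merely equivalent as virtual ones. Together with statement 2),
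this reproves the theorem of \cite{GPV} that equivalent classical
diagrams represent isotopic knots.

As in \cite{Ma}, the diagram $\bar K$ may depend on the choice of
$K^\circ$, although its knot type does not. Section~5 of \cite{Ma}
explains why a choice compatible with individual Reidemeister moves
should not be expected. Like the theorem it proves, our argument
concerns knots only, whereas the results of \cite{Kup,BR} also cover
links.

\end{document}
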